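\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rd}{\mathbb R^{d+1}}
\newcommand{\td}{\mathbb T^{d+1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Unrestricted boundary behaviour for holomorphic functions in tubes over cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $F$ is bounded and holomorphic in the tube over a convex cone $\Gamma$, then $F(x+iy)$ converges for almost every $x$ when $y$ tends to $0$ inside a closed subcone. For polyhedral cones the restriction on $y$ can be dropped. We prove that it cannot be dropped for any cone with uncountably many extreme rays, such as the light cone: some bounded holomorphic function has no unrestricted limit at almost every point. For these cones, a generic function of $H^p$, $1\le p<\infty$, is unbounded above every point.
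\end{abstract}

\section{Introduction}
Fatou's theorem of 1906 on the radial limits of bounded holomorphic functions \cite{Fa} has two classical extensions to tube domains. The first one concerns products of discs or half-planes, where the variables may approach the boundary independently of each other (see A. Zygmund \cite{Zy}). The second one, due to E. M. Stein, G. Weiss and M. Weiss \cite{SWW}, applies to the tube over any convex cone, but it restricts the way in which the boundary is approached. Both are presented in \cite[Chapter III]{SW}. We begin with the setting.

Let $\Gamma\subset\rd$ be a nonempty open convex cone whose closure contains no line, and let $T_\Gamma=\rd+i\Gamma$. The Hardy space $H^p(T_\Gamma)$ consists of the holomorphic functions in $T_\Gamma$ such that
$$\|F\|_{H^p}=\sup_{y\in\Gamma}\|F(\cdot+iy)\|_p<+\infty.$$
We say that $F$ has an \emph{unrestricted limit} at $x\in\rd$ if $F(x+iy)$ converges when $y\to0$, $y\in\Gamma$. The limit is \emph{restricted} if $y$ is also required to stay in a closed subcone of $\Gamma\cup\{0\}$. In both cases the real part $x$ does not move.

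Functions of $H^p(T_\Gamma)$ have restricted limits almost everywhere. For $1\le p<\infty$, unrestricted convergence holds in the $L^p$ norm. When $\Gamma$ is polyhedral, unrestricted convergence also holds almost everywhere. Does this last statement remain true for other cones, and first of all for the light cone $\{(w,t)\in\RR^d\times\RR;\ t>|w|\}$, $d\geq2$? Is it at least true for bounded functions? Our first theorem answers both questions in the negative.

\begin{theorem}\label{THM1}
Suppose that $\overline\Gamma$ has uncountably many extreme rays. There exists a bounded holomorphic function in $T_\Gamma$ which, for almost every $x\in\rd$, has no unrestricted limit at $x$.
\end{theorem}

The closest earlier result is that of E. M. Stein and N. J. Weiss \cite{StN}, who showed that unrestricted convergence fails for Poisson integrals of $L^p$ functions in the tube over the light cone. However, such an integral is holomorphic only if the Fourier transform of its boundary function is supported in the dual cone. To our knowledge, the holomorphic problem has remained open. The bounded case is its strongest form, since multiplication by a decaying factor turns the function of Theorem \ref{THM1} into a counterexample in every $H^p$. No smoothness or curvature of the cone is assumed. On the other hand, infinitely many extreme rays would not be enough (see Remark \ref{REMLAC}).

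For finite $p$, the divergence is typical and no point escapes it.

\begin{theorem}\label{THM2}
Suppose that $\overline\Gamma$ has uncountably many extreme rays and let $1\le p<\infty$. Quasi-all functions $F\in H^p(T_\Gamma)$ satisfy
$$\limsup_{y\to0,\ y\in\Gamma}|F(x+iy)|=+\infty\quad\text{for every }x\in\rd.$$
\end{theorem}
Here ``quasi-all'' means that these functions contain a dense $G_\delta$-set.

The Baire argument for Theorem \ref{THM2} follows the work of F. Bayart and Y. Heurteaux on harmonic functions in the ball \cite{BH}. They build a \emph{saturating function} by averaging elementary bumps over many generations of spherical caps. Its norm stays under control while its extension is large above a prescribed set, and Baire's theorem makes this behaviour generic. Our construction resembles theirs in that we average over generations of beams of lines parallel to extreme rays. Positive bumps are no longer available, and we have to make them holomorphic without losing the bound on the sum.

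Several other classical ideas take part. The beams form a set of Nikodym type \cite{Ni}. Their branching recalls the tree constructions of M. Bateman and N. Katz \cite{BK,Ba}, and we measure their union by an $L^2$ argument in the manner of A. C\'ordoba \cite{Co}. Giving each beam a frequency adapted to its direction goes back to C. Fefferman \cite{Fe}. Perturbing a function by high frequencies while keeping it bounded is a device found in the works of J. Fournier \cite{Fo} and A. B. Aleksandrov \cite{Al}.

\medskip

\noindent\textsc{Notations.} Points of $\rd$ are written $x=(w,t)$ with $w\in\RR^d$. The Lebesgue measure of a set $A$ is $|A|$. The torus $\td=\rd/2\pi\ZZ^{d+1}$ carries the normalized measure $\sigma$, which is used for the norms of periodic functions. The spectrum of a function is the support of its Fourier transform. We set $\rho(s)=1/(\pi(1+s^2))$.

\section{Preliminaries}
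After a linear change of variables, we may assume that
$$\overline\Gamma=\{t(v,1);\ t\ge0,\ v\in K\},$$
where $K$ is a compact convex subset of the unit ball of $\RR^d$. The extreme rays of $\overline\Gamma$ correspond to the set $D_0$ of extreme points of $K$. Let $D_{j+1}$ be the set of points of $D_j$ which are not isolated in $D_j$. Each $D_j\setminus D_{j+1}$ is countable, so the assumption of our theorems implies
\begin{equation}\label{EQH}
D_j\neq\varnothing\quad\text{for every }j\ge0.
\end{equation}
We shall use only (\ref{EQH}), and both theorems hold under this weaker assumption.

The open dual cone is $\Gamma^\circ=\{\xi;\ \xi\cdot(v,1)>0\text{ for all }v\in K\}$. Let $\mathcal B$ be the space of functions of $L^2(\rd)$ whose spectrum is a compact subset of $\Gamma^\circ$. Let $\mathcal T$ be the space of trigonometric polynomials on $\td$ with frequencies in $\Gamma^\circ$. A function $f$ in either space extends to an entire function, and it is bounded and uniformly continuous on $\rd$. If $y\in\overline\Gamma$, then $\zeta\mapsto f(x+\zeta y)$ is bounded in the upper half-plane, whence
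\begin{equation}\label{EQPOISSON}
f(x+iy)=\int_\RR f(x+sy)\rho(s)\,ds.
\end{equation}
In particular $|f(x+iy)|\le\|f\|_\infty$. If $f\in\mathcal B$ and $p\geq 1$, we also get $\|f\|_{H^p}\le\|f\|_p$.

A \emph{window of radius $R$} is a Schwartz function $\Phi\in\mathcal B$ such that $\|\Phi\|_\infty\le1$ and $|\Phi(z)|\ge1/2$ for $z\in\mathbb C^{d+1}$, $|z|\le R$. To get one, take $\widehat\Phi$ smooth, nonnegative and supported in $\Gamma^\circ$ close to the origin, with $\Phi(0)=1$. The function $\Phi(x+iy)$ decreases rapidly in $x$, uniformly for bounded $y$.

We shall use two forms of Fej\'er's lemma. If $h\in L^\infty(\RR)$ is periodic and $|\omega_k|\to\infty$, then $u\mapsto h(\omega_k\cdot u)$ tends weak-star in $L^\infty(\RR^d)$ to the mean of $h$. If $h\in L^\infty(\td)$, then $h(N\cdot)$ tends weak-star to the mean of $h$ as the integer $N$ tends to infinity.

Extremality enters through the following lemma. It moves a compact subset of a half-space into the dual cone by a translation parallel to the boundary of the half-space.

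\begin{lemma}\label{LEMFREQ}
Let $v\in D_0$ and let $S$ be a nonempty compact subset of $\{\xi;\ \xi\cdot(v,1)>0\}$. For every $v'\in K\setminus\{v\}$ close enough to $v$, there exists $\omega\in\RR^d$ such that
$$\omega\cdot(v'-v)=1\quad\text{and}\quad S+(\omega,-\omega\cdot v)\subset\Gamma^\circ.$$
\end{lemma}
\begin{proof}
Let $h$ be a continuous function on $K$ with $h(v)<0$. We claim that the convex set
$$\Omega(h)=\{\omega\in\RR^d;\ \omega\cdot(q-v)>h(q)\text{ for all }q\in K\}$$
is nonempty. The convex hull of the graph of $h$ is compact. Since $v$ is extreme, its only point above $v$ is $(v,h(v))$. It can thus be strictly separated from the half-line $\{v\}\times[0,+\infty)$. This gives $\beta\ge0$ and $\omega$ such that $\beta h(q)<\omega\cdot(q-v)$ on $K$. Taking $q=v$ shows that $\beta>0$, and the claim follows.

Now let $h(q)=\max_{\xi\in S}(-\xi\cdot(q,1))$. The inclusion we want means that $\omega\in\Omega(h)$. Fix $\omega_0\in\Omega(h)$. If $v'$ is close to $v$, then $\omega_0\cdot(v'-v)\le1$. The claim, applied to
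$$q\mapsto\max\Big(h(q),\ 2\frac{|q-v|}{|v'-v|}-1\Big),$$
gives $\omega_1\in\Omega(h)$ with $\omega_1\cdot(v'-v)>1$. A point of the segment $[\omega_0,\omega_1]$ is suitable.
\end{proof}

\section{Splitting of a beam}
A \emph{beam} is a triple $b=(A,v,\tau)$, where $A\subset[0,1]^d$ has positive measure, $v\in K$ and $\tau\in[0,1]$. We call $|A|$ its mass, $v$ its direction and $\tau$ its pivot. It stands for the family of parallel lines
$$\ell_u(t)=(u+(t-\tau)v,\,t),\qquad u\in A,$$
whose union has the indicator function $\chi_b(w,t)=\one_A(w-(t-\tau)v)$. We define
$$\langle\psi,b\rangle=\int_{\rd}\psi\,\chi_b\,\rho(t-\tau)\,dx=\int_A\int_\RR\psi(\ell_u(t))\rho(t-\tau)\,dt\,du,$$
so that $|\langle\psi,b\rangle|\le\|\psi\|_2$. Complex arguments are allowed in $\ell_u$, and $\ell_u(t+i)=\ell_u(t)+i(v,1)$. By (\ref{EQPOISSON}),
\begin{equation}\label{EQBEAM}
\langle f,b\rangle=\int_Af(\ell_u(\tau+i))\,du\qquad(f\in\mathcal B).
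\end{equation}
When $f\in\mathcal B$ and $\|f\|_\infty<1$, we set $\Lambda_f=-\log(1-|f|^2)$ on $\rd$. This function is nonnegative, uniformly continuous, and belongs to $L^1\cap L^\infty$.

We want to increase $\re\langle f,b\rangle$. For this we add to $f$ a wave, carried by the beam, whose rapidly oscillating factor is constant on each line. The lines with a favourable phase are kept. The other ones are slightly rotated around their point at time $\tau$, which damps their contribution. The main point is that the gain is of order $\eta$, whereas the effect on the other beams and on $\|f\|_2^2$ is of order $\eta^2$.

\begin{lemma}\label{LEMSPLIT}
Let $f\in\mathcal B$ with $\|f\|_\infty<1$, let $0<\eta\le1/12$ and let $b=(A,v,\tau)$ be a beam with $v\in D_{j+1}$. There exist functions $f_k\in\mathcal B$ with $\|f_k\|_\infty<1$, partitions $A=A_k^+\cup A_k^-$ and directions $v_k\in D_j$ such that the beams $b_k^+=(A_k^+,v,\tau)$ and $b_k^-=(A_k^-,v_k,\tau)$ have the following properties as $k\to\infty$.
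\begin{itemize}
\item[(i)] $\displaystyle\re\langle f_k,b_k^+\rangle+\re\langle f_k,b_k^-\rangle\ge\re\langle f,b\rangle+\frac\eta{15}|A|\exp\Big(-\frac{\langle\Lambda_f,b\rangle}{|A|}\Big)+o(1)$.
\item[(ii)] $\langle\Lambda_{f_k},b_k^+\rangle+\langle\Lambda_{f_k},b_k^-\rangle\le\langle\Lambda_f,b\rangle+10\eta|A|+o(1)$.
\item[(iii)] For any fixed beam $b'$, $\langle f_k,b'\rangle=\langle f,b'\rangle+o(1)$ and
$$\langle\Lambda_{f_k},b'\rangle\le\langle\Lambda_f,b'\rangle+10\eta^2\langle\chi_b,b'\rangle+o(1).$$
\item[(iv)] $\|f_k\|_2^2\le\|f\|_2^2+\pi\eta^2|A|+o(1)$.
\item[(v)] Let $\delta_k=\chi_{b_k^+}+\chi_{b_k^-}-\chi_b$. For any fixed real functions $W\in L^2(\rd)$ and $g\in L^2(\RR)$,
$$\|W+g(t)\delta_k\|_2^2\le\|W\|_2^2+|A|\int_\RR g(t)^2\min(1,|t-\tau|)\,dt+o(1).$$
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_f$. We first define the amplitude of the wave. For almost every $u\in A$, the function $\Lambda\circ\ell_u$ is integrable, and we consider the outer function
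$$h_u(\zeta)=\frac i{\zeta-\tau+i}\exp\left(\frac i\pi\int_\RR\frac{\Lambda(\ell_u(s))}{s-\zeta}\,ds\right),\qquad\operatorname{Im}\zeta>0.$$
It belongs to $H^2\cap H^\infty$ of the half-plane. Using its boundary values, we set $a(\ell_u(t))=h_u(t)$ for $u\in A$, and $a=0$ outside the beam. Then $a$ is measurable and
$$|a|=\frac{e^{-\Lambda}\chi_b}{\sqrt{1+(t-\tau)^2}}\quad\text{a.e.},\qquad\|a\|_2^2\le\pi|A|.$$
By the Paley--Wiener theorem on each line, the spectrum of $a$ lies in $\{\xi\cdot(v,1)\ge0\}$. We also set $\alpha(u)=h_u(\tau+i)$. Jensen's inequality gives
\begin{equation}\label{EQJENSEN}
\int_A|\alpha|=\frac12\int_A\exp\Big(-\int_\RR\Lambda(\ell_u(t))\rho(t-\tau)\,dt\Big)du\ge\frac{|A|}2\exp\Big(-\frac{\langle\Lambda,b\rangle}{|A|}\Big).
\end{equation}

Let $(\kappa_k)$ be a nonnegative approximate identity on $\rd$, each $\kappa_k$ having compact spectrum, and let $a_k=e^{it/k}(a*\kappa_k)$. Then $a_k\to a$ in $L^2$, and the spectrum $S_k$ of $a_k$ is a compact subset of $\{\xi\cdot(v,1)\ge1/k\}$. Since $e^{-\Lambda}$ is uniformly continuous and bounded below, we have
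$$r_k:=e^\Lambda|a_k|\le2$$
for large $k$, and we keep only such $k$. As $v$ is not isolated in $D_j$, Lemma \ref{LEMFREQ} provides $v_k\in D_j$ and $\omega_k\in\RR^d$ with
$$v_k\to v,\qquad\omega_k\cdot(v_k-v)=1,\qquad S_k+(\omega_k,-\omega_k\cdot v)\subset\Gamma^\circ.$$
Necessarily $|\omega_k|\to\infty$. We define
$$\phi_k(w,t)=\omega_k\cdot(w-(t-\tau)v),\qquad f_k=f+\eta a_ke^{i\phi_k}\in\mathcal B.$$
Next we divide $A$ into four measurable sets $A_\theta$, $\theta\in\{0,\pi/2,\pi,3\pi/2\}$, such that $\re(\alpha e^{-i\theta})\ge|\alpha|/\sqrt2$ on $A_\theta$. Let $H$ be the indicator function of $\{s\in\RR;\ \cos s<0\}$. The partition is given by
\begin{equation}\label{EQPART}
\one_{A_k^-}(u)=\sum_\theta\one_{A_\theta}(u)H(\theta+\omega_k\cdot u),\qquad A_k^+=A\setminus A_k^-.
\end{equation}
By Fej\'er's lemma $|A_k^\pm|\to|A|/2$, so both masses are positive for large $k$.

Let us estimate $|f_k|$. We have $1-|f_k|^2=(1-|f|^2)(1-X_k)$, where
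$$X_k=2\eta e^\Lambda\re(\bar fa_ke^{i\phi_k})+\eta^2e^{-\Lambda}r_k^2,\qquad|X_k|\le3\eta r_k\le\frac12.$$
Hence $\|f_k\|_\infty<1$. Since $-\log(1-X)\le X+X^2$ for $|X|\le1/2$, we obtain
\begin{equation}\label{EQLAMBDA}
\Lambda_{f_k}\le\Lambda+10\eta\quad\text{and}\quad\Lambda_{f_k}\le\Lambda+2\eta e^\Lambda\re(\bar fa_ke^{i\phi_k})+10\eta^2r_k^2.
\end{equation}
By the Riemann--Lebesgue lemma, $a_ke^{i\phi_k}$ tends weakly to $0$ in $L^2$. Moreover, $r_k^2$ tends in $L^1$ to $e^{2\Lambda}|a|^2\le\chi_b$. This proves (iii) and (iv).

To deal with the rotated lines, we introduce the beam $\tilde b_k=(A_k^-,v,\tau)$ and the shear
$$U_k(w,t)=(w+(t-\tau)(v_k-v),\,t).$$
For $\psi\in L^2$, we have $\langle\psi,b_k^-\rangle=\langle\psi\circ U_k,\tilde b_k\rangle$, and $\psi\circ U_k\to\psi$ in $L^2$. Therefore
\begin{equation}\label{EQSTABLE}
\langle\psi,b_k^+\rangle+\langle\psi,b_k^-\rangle=\langle\psi,b\rangle+o(1).
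\end{equation}
With $\psi=\Lambda$ and the first inequality of (\ref{EQLAMBDA}), this gives (ii).

Observe now that $\phi_k(\ell_u(t))=\omega_k\cdot u$ and that $\phi_k\circ U_k=\phi_k+t-\tau$. We may replace $a_k$ and $a_k\circ U_k$ by their $L^2$-limit $a$. Poisson's formula, applied to $h_u(\zeta)$ and to $h_u(\zeta)e^{i(\zeta-\tau)}$, then yields
\begin{align*}
\langle a_ke^{i\phi_k},b_k^+\rangle&=\int_{A_k^+}\alpha(u)e^{i\omega_k\cdot u}\,du+o(1),\\
\langle a_ke^{i\phi_k},b_k^-\rangle&=e^{-1}\int_{A_k^-}\alpha(u)e^{i\omega_k\cdot u}\,du+o(1).
\end{align*}
The means of $e^{is}(1-H(\theta+s))$ and of $e^{is}H(\theta+s)$ are $e^{-i\theta}/\pi$ and $-e^{-i\theta}/\pi$. By Fej\'er's lemma, the real part of the sum of these two quantities tends to
$$\frac{1-e^{-1}}\pi\sum_\theta\int_{A_\theta}\re(\alpha e^{-i\theta})\ge\frac{1-e^{-1}}{\pi\sqrt2}\int_A|\alpha|\ge\frac2{15}\int_A|\alpha|.$$
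Property (i) follows from this, from (\ref{EQJENSEN}), and from (\ref{EQSTABLE}) with $\psi=f$.

It remains to prove (v). Fix $t$ and put $q_k=(t-\tau)(v_k-v)$, so that $q_k\to0$ and $\omega_k\cdot q_k=t-\tau$. For $u\in\RR^d$,
$$\delta_k(u+(t-\tau)v,\,t)=\one_{A_k^-}(u-q_k)-\one_{A_k^-}(u).$$
Moving the translation onto a test function shows that $\delta_k(\cdot,t)$ tends weakly to $0$ in $L^2(\RR^d)$. By (\ref{EQPART}), the right-hand side equals
$$\sum_\theta\one_{A_\theta}(u)\big(H(\theta+\omega_k\cdot u-(t-\tau))-H(\theta+\omega_k\cdot u)\big)$$
up to a term which tends to $0$ in $L^2(\RR^d)$. Fej\'er's lemma gives
$$\|\delta_k(\cdot,t)\|_2^2\to\frac{|A|}\pi\operatorname{dist}(t-\tau,2\pi\ZZ)\le|A|\min(1,|t-\tau|).$$
Finally $\|\delta_k(\cdot,t)\|_2^2\le2|A|$, so we get (v) by expanding the square and using dominated convergence in $t$.
\end{proof}

\section{Minorisation of the maximal function}
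We now repeat the splitting over $J$ generations, giving the weight $\eta=1/J$ to each of them. The gains add up to a constant, while the $L^2$ norm stays small. The factor $|t-\tau|$ in (v) says that the lines overlap little near their pivots, and this will provide a set of large measure. We put $R=\sqrt d+3$.

\begin{proposition}\label{PROPLOCAL}
There exists $c_1>0$ such that, for any $\veps>0$, one can find $f\in\mathcal B$ with $\|f\|_\infty\le1$ and $\|f\|_2\le\veps$, for which the set
$$E=\Big\{x\in\rd;\ |x|\le R,\ \max_{v\in K}|f(x+i(v,1))|\ge c_1\Big\}$$
has measure at least $c_1$.
\end{proposition}
\begin{proof}
Let $c_0=e^{-200}/16$ and $c_1=(c_0/8)^2$. Let $M$ be a large integer, let $J$ be the integer part of $M\log M$, and let $\eta=1/J$. By (\ref{EQH}) we may pick $v_0\in D_J$. We start from $f=0$ and from the $M$ beams
$$([0,1]^d,v_0,\tau_m),\qquad\tau_m=m/M,\quad1\le m\le M,$$
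which form generation $0$. To pass from generation $j-1$ to generation $j$, $1\le j\le J$, we apply Lemma \ref{LEMSPLIT} to the beams of generation $j-1$, one after another. At each step, $f$ is replaced by $f_k$, and $b$ by $b_k^+$ and $b_k^-$, for some large $k$. Thus the beams of generation $j$ have their directions in $D_{J-j}$. In every generation, the beams with pivot $\tau_m$ have total mass $1$.

There are fewer than $M2^J$ steps. At each of them we use (i), (ii) and (iv), we use (iii) for the other beams present, and we use (v) for the two functions $W$ specified below. The number of these inequalities is bounded in terms of $M$. We can therefore choose the successive values of $k$ so that the sum of the absolute values of all the terms $o(1)$ is as small as we please. These terms are absorbed below by rounding the constants. For instance, (iv) shows that the final function satisfies
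$$\|f\|_2^2\le4\eta^2JM=4M/J,$$
which is less than $\veps^2$ if $M$ is large.

\smallskip
\emph{The overlap.} Let $Z_j=\sum\chi_b$, the sum being over generation $j$. Since $Z_0\le M$ and $\int Z_0(w,t)\,dw=M$, we have $\int Z_0^2\rho(t)\,dx\le M^2$. We apply (v) with $g=\rho^{1/2}$ and $W=\rho(t)^{1/2}\sum\chi_b$, the sum being over the beams present. Each generation adds at most $M$ to $\|W\|_2^2$, so that
\begin{equation}\label{EQZ}
\int_{\rd}Z_j^2\rho(t)\,dx\le3JM\qquad(0\le j\le J).
\end{equation}

\smallskip
\emph{The size of $\Lambda_f$.} Let $L_j$ be the value of $\sum_b\langle\Lambda_f,b\rangle$ when generation $j$ has just been completed. Thus $L_0=0$. When a beam $b=(A,v,\tau)$ of generation $j-1$ is split, the other beams present belong to generation $j-1$ or $j$. Moreover, $\rho(t-\tau')\le3\rho(t)$ for $\tau'\in[0,1]$. By (ii) and (iii), this step increases the sum over the beams present by at most
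$$10\eta|A|+30\eta^2\int\chi_b\,(Z_{j-1}+Z_j)\rho(t)\,dx+o(1).$$
We add over $b$ and use (\ref{EQZ}) with the Cauchy--Schwarz inequality. As $10\eta M+180\eta^2JM=190M/J$, we get
$$L_j\le200Mj/J.$$
For $b$ in generation $j-1$, let $\lambda_b$ be the value of $\langle\Lambda_f,b\rangle$ just before $b$ is split. By (iii) again,
\begin{equation}\label{EQLB}
\sum_b\lambda_b\le L_{j-1}+30\eta^2\int Z_{j-1}^2\rho(t)\,dx+o(1)\le200M.
\end{equation}

\smallskip
\emph{The gain.} Denote by $|A_b|$ the mass of $b$. By (i) and (iii), the passage from generation $j-1$ to generation $j$ increases $\sum_b\re\langle f,b\rangle$, up to the terms $o(1)$, by at least
$$\frac\eta{15}\sum_b|A_b|e^{-\lambda_b/|A_b|}\ge\frac\eta{15}Me^{-200}.$$
Here we used Jensen's inequality, (\ref{EQLB}) and $\sum_b|A_b|=M$. From now on, $f$ is the final function and the beams are those of generation $J$. By (\ref{EQBEAM}),
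$$\sum_{b=(A,v,\tau)}\int_A\re f(\ell_u(\tau+i))\,du\ge c_0M.$$
Call a line $\ell_u$ of a beam \emph{good} if $|f(\ell_u(\tau+i))|\ge c_0/2$. Since $|f|\le1$ in the closed tube, the good lines have total mass at least $c_0M/2$. The function $f\circ\ell_u$ is bounded by $1$ in the upper half-plane, so its derivative is bounded by $1$ on $\RR+i$. On a good line we thus have
$$|f(\ell_u(t)+i(v,1))|\ge c_0/4\qquad\text{if }0\le t-\tau\le c_0/4,$$
and all these points $\ell_u(t)$ belong to $E$.

\smallskip
\emph{The measure of $E$.} We introduce
$$g_0(s)=\frac{\one_{[0,c_0/4]}(s)}{s+1/M},\qquad W=\sum_{b=(A,v,\tau)}g_0(t-\tau)\chi_b.$$
For large $M$,
$$\frac12\log M\le\int g_0\le\log M,\qquad\int sg_0(s)^2\,ds\le\log M,$$
and $\sum_mg_0(t-\tau_m)\le M(1+\frac12+\dots+\frac1M)\le2M\log M$ for every $t$. The good lines give
\begin{equation}\label{EQW}
\int_EW\ge\frac{c_0M}2\int g_0\ge\frac{c_0}4M\log M.
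\end{equation}
The same formula defines a function $W$ at every step of the construction. It is the second function to which we apply (v), with $g(t)=g_0(t-\tau)$, where $\tau$ is the pivot of the beam being split. In generation $0$ we have $\|W\|_\infty\le2M\log M$ and $\|W\|_1\le M\log M$, whence $\|W\|_2^2\le2(M\log M)^2$. Each generation adds at most $M\log M$ to $\|W\|_2^2$, and $J\le M\log M$. The final function therefore satisfies $\|W\|_2\le2M\log M$. By (\ref{EQW}) and the Cauchy--Schwarz inequality, $|E|\ge(c_0/8)^2$.
\end{proof}

We need a periodic version of this result. For $P\in\mathcal T$, let
$$P^*(x)=\sup_{y\in\Gamma}|P(x+iy)|=\sup_{y\in\overline\Gamma}|P(x+iy)|.$$
The sets $\{P^*>s\}$ are open. On a compact subset of $\{P^*>s\}$, finitely many points $y\in\Gamma$ are enough to have $\max_y|P(x+iy)|>s$.

\begin{corollary}\label{CORPER}
There exists $\gamma\in(0,1/4]$ such that, for any $\veps>0$, one can find $Q\in\mathcal T$ with
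$$\|Q\|_\infty\le1/2,\qquad\|Q\|_1\le\veps,\qquad\sigma(\{Q^*>\gamma\})>\gamma.$$
\end{corollary}
\begin{proof}
Let $\Phi$ be a window of radius $R+2$. Fix $L>2R$ so large that, the sums being over $n\in\ZZ^{d+1}$,
$$\sum_n|\Phi(x+Ln)|\le2\quad(x\in\rd),\qquad\sum_{n\ne0}|\Phi(z+Ln)|\le\frac{c_1}4\quad(|z|\le R+2).$$
Take $f$ and $E$ as in Proposition \ref{PROPLOCAL}, and set $S(z)=\sum_n(f\Phi)(z+Ln)$. The series converges locally uniformly in $\mathbb C^{d+1}$. The spectrum of $f\Phi$ is a compact subset of $\Gamma^\circ$, so $S$ is a trigonometric polynomial with frequencies in $\Gamma^\circ$. It is bounded by $2$ on $\rd$, and the integral of $|S|$ over a period is at most $\|f\|_2\|\Phi\|_2$. If $x\in E$, then $|S(x+i(v,1))|\ge c_1/2-c_1/4$ for some $v\in K$. Since $L$ and $\Phi$ do not depend on $f$, we may take $Q(z)=\frac14S(Lz/2\pi)$ and any positive $\gamma<c_1\min(1/16,L^{-d-1})$.
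\end{proof}

\section{Construction of saturating functions}
Our next aim is a polynomial of small norm which is large above every point. We obtain it by superposing the polynomials of Corollary \ref{CORPER} at very different scales.

\begin{lemma}\label{LEMGLUE}
Let $P,Q\in\mathcal T$ with $\|P\|_\infty\le1$ and $\|Q\|_\infty\le1/2$, and let $\varphi$ be any trigonometric polynomial with $0\le\varphi\le1$. For an integer $N\geq1$, define
$$P_N(x)=P(x)+(1-|P(x)|^2)\varphi(x)Q(Nx)\qquad(x\in\td).$$
Then $P_N\in\mathcal T$ for large $N$, and
\begin{equation}\label{EQROOM}
1-|P_N(x)|\ge(1-|P(x)|)(1-2|Q(Nx)|)\ge0.
\end{equation}
For each fixed $y\in\Gamma$, uniformly in $x$ as $N\to\infty$,
\begin{align}
P_N(x+iy)&=P(x+iy)+o(1),\label{EQFAR}\\
P_N(x+iy/N)&=P(x)+(1-|P(x)|^2)\varphi(x)Q(Nx+iy)+o(1).\label{EQNEAR}
\end{align}
\end{lemma}
\begin{proof}
The function $V=(1-|P|^2)\varphi$ is a trigonometric polynomial, which we extend to $\mathbb C^{d+1}$. If $\xi\in\Gamma^\circ$ and $\xi'$ is a frequency of $V$, then $N\xi+\xi'\in\Gamma^\circ$ for large $N$, because $\Gamma^\circ$ is open. Thus $P_N\in\mathcal T$. Inequality (\ref{EQROOM}) follows from $V\le2(1-|P|)$. Finally $P_N(z)=P(z)+V(z)Q(Nz)$. This gives (\ref{EQFAR}) since $\xi\cdot y>0$ for every frequency $\xi$ of $Q$, and (\ref{EQNEAR}) by the continuity of $P$ and $V$.
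\end{proof}

\begin{lemma}\label{LEMSAT}
There exists $c>0$ such that, for any $\veps>0$, one can find $P\in\mathcal T$ and a finite set $Y\subset\Gamma$ satisfying
$$\|P\|_\infty\le1,\qquad\|P\|_1\le\veps,\qquad\max_{y\in Y}|P(x+iy)|>c\quad\text{for every }x\in\rd.$$
\end{lemma}
\begin{proof}
Let $c=\gamma/8$. In the situation of Lemma \ref{LEMGLUE}, let $X\subset\{P^*>c\}$ and $X'\subset\{Q^*>\gamma\}$ be compact subsets of $\td$. We claim that, for large $N$,
\begin{equation}\label{EQCLAIM}
P_N^*>c\quad\text{on}\quad X\cup\{x;\ Nx\in X',\ \varphi(x)\ge1/2\}.
\end{equation}
Since $P^*\ge|P|$, we may enlarge $X$ so that it contains $\{|P|\ge\gamma/4\}$. On $X$ the claim follows from (\ref{EQFAR}), used for finitely many $y$. At the other points under consideration $|P(x)|<\gamma/4\le1/16$. There (\ref{EQNEAR}), again used for finitely many $y$, gives
$$P_N^*(x)\ge\frac{255}{256}\cdot\frac\gamma2-\frac\gamma4-o(1)>c.$$

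Choose $n$ with $(1-\gamma)^n<\veps/2$. Corollary \ref{CORPER} gives $Q$ with $\|Q\|_1\le\veps/(2n)$, and a compact set $X'\subset\{Q^*>\gamma\}$ with $\sigma(X')>\gamma$. Starting from $P=0$ and $X=\varnothing$, we apply (\ref{EQCLAIM}) $n$ times with $\varphi=1$. Each time, $P$ is replaced by $P_N$ and $X$ by $X\cup\{x;\ Nx\in X'\}$. By Fej\'er's lemma, if $N$ is large, this multiplies $\sigma(\td\setminus X)$ by at most $1-\gamma$. We obtain $P\in\mathcal T$ with $\|P\|_\infty\le1$ and $\|P\|_1\le\veps/2$, such that the compact set $\{P^*\le c\}$ has measure less than $\veps/2$.

Take a continuous function with values in $[0,1]$, equal to $1$ on this set, and with integral less than $\veps/2$. One of its Fej\'er means $\varphi$ is greater than $1/2$ on the set. We apply (\ref{EQCLAIM}) a last time, with this $\varphi$, with $X=\{\varphi\le1/2\}$ and $X'=\td$, and with $Q(x)=\frac12e^{i\xi\cdot x}$ for some $\xi\in\ZZ^{d+1}\cap\Gamma^\circ$. Then $\|P_N\|_1\le\veps$ and $P_N^*>c$ everywhere. The set $Y$ is given by compactness.
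\end{proof}

The two main theorems follow from this lemma.

\begin{proof}[Proof of Theorem \ref{THM1}]
Dividing the polynomials of Lemma \ref{LEMSAT} by $4$, we get $Q_k\in\mathcal T$ and finite sets $Y_k\subset\Gamma$ with
$$\|Q_k\|_\infty\le\frac14,\qquad\|Q_k\|_1\le2^{-k},\qquad\max_{y\in Y_k}|Q_k(x+iy)|>\frac c4\quad\text{for all }x.$$
We add to $Y_k$ a point $y_k$ so deep in $\Gamma$ that $\sup_x|Q_k(x+iy_k)|\le2^{-k}$. Let $F_0=0$ and
$$F_k(x)=F_{k-1}(x)+(1-|F_{k-1}(x)|^2)Q_k(N_kx).$$
By Lemma \ref{LEMGLUE}, the integers $N_k$ can be chosen successively so that $F_k\in\mathcal T$, $\|F_k\|_\infty\le1$, and
\begin{itemize}
\item $|y|/N_k\le2^{-k}$ for $y\in Y_k$;
\item the error term in (\ref{EQNEAR}) is at most $2^{-k}$ for $y\in Y_k$;
\item $|F_k-F_{k-1}|\le2^{-k}$ on $\rd+iY_j/N_j$ for every $j<k$.
\end{itemize}
By Montel's theorem, a subsequence of $(F_k)$ converges to a holomorphic function $F$ in $T_\Gamma$ with $|F|\le1$. For all $x\in\rd$ and $y\in Y_k$,
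\begin{equation}\label{EQFINAL}
\big|F(x+iy/N_k)-F_{k-1}(x)-(1-|F_{k-1}(x)|^2)Q_k(N_kx+iy)\big|\le2^{1-k}.
\end{equation}
Since $\sum_k\|Q_k\|_1<\infty$, almost every $x$ satisfies $\sum_k|Q_k(N_kx)|<\infty$. For such an $x$, (\ref{EQROOM}) shows that, for all $k$,
$$1-|F_k(x)|^2\ge\beta(x):=\prod_{j\ge1}\big(1-2|Q_j(N_jx)|\big)>0.$$
Choose $y_k'\in Y_k$ with $|Q_k(N_kx+iy_k')|>c/4$. Applying (\ref{EQFINAL}) to $y_k$ and to $y_k'$, we find
$$\liminf_{k\to\infty}\big|F(x+iy_k'/N_k)-F(x+iy_k/N_k)\big|\ge\frac c4\beta(x)>0.$$
Both $y_k/N_k$ and $y_k'/N_k$ tend to $0$ in $\Gamma$, so $F$ has no unrestricted limit at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
For $n\ge1$, let $\mathcal U_n$ be the set of $F\in H^p(T_\Gamma)$ with the following property: for every $x$ with $|x|\le n$, there exists $y\in\Gamma$ such that $|y|<1/n$ and $|F(x+iy)|>n$. For a given $F\in\mathcal U_n$, finitely many points $y$ suffice. Since convergence in $H^p$ implies locally uniform convergence, $\mathcal U_n$ is open. The functions of $\bigcap_n\mathcal U_n$ satisfy the conclusion of the theorem, so it remains to prove that $\mathcal U_n$ is dense.

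Let $F\in H^p(T_\Gamma)$ and $y_0\in\Gamma$. The translates $F(\cdot+isy_0)$ tend to $F$ in $H^p$ as $s\to0^+$ (see \cite[Chapter III]{SW}). Each of them is bounded in $T_\Gamma$, by the mean value inequality. It is thus enough to approximate a bounded $F\in H^p(T_\Gamma)$.

Fix a window $\Phi$ of radius $n+1$ and put $B=2(n+\|F\|_{H^\infty})/c$. For $\veps>0$, take $P$ and $Y$ as in Lemma \ref{LEMSAT}, and an integer $N$ such that $|y|/N<1/n$ on $Y$. The function
$$G(z)=B\,\Phi(z)P(Nz)$$
belongs to $\mathcal B$. Since $|P|^p\le|P|$ and $\Phi$ decreases rapidly,
$$\|G\|_{H^p}^p\le B^p\int_{\rd}|\Phi(x)|^p|P(Nx)|\,dx\le CB^p\veps,$$
where $C$ depends only on $\Phi$. If $|x|\le n$, there is $y\in Y$ such that $|G(x+iy/N)|>Bc/2=n+\|F\|_{H^\infty}$. Hence $F+G\in\mathcal U_n$, and we conclude by letting $\veps$ tend to $0$.
\end{proof}

Theorem \ref{THM1} settles the problem for all symmetric (homogeneous and self-dual) cones, whose tubes are the symmetric domains of tube type.

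\begin{corollary}
Let $\Gamma$ be a symmetric cone. All bounded holomorphic functions in $T_\Gamma$ have unrestricted limits almost everywhere if and only if $\Gamma$ is a product of half-lines.
\end{corollary}
\begin{proof}
A product of half-lines is polyhedral, and this case is classical. Any other symmetric cone has an irreducible factor of rank at least $2$. The extreme rays of this factor are generated by the primitive idempotents of its Jordan algebra, which form a manifold of positive dimension (see \cite[Chapter IV]{FK}). These rays remain extreme in the product, and Theorem \ref{THM1} applies.
\end{proof}

\begin{remark}\label{REMLAC}
In Theorem \ref{THM1}, ``uncountably many'' cannot be replaced by ``infinitely many''. Let $d=2$ and let $K$ be the closed convex hull of the points $(2^{-k},4^{-k})$, $k\ge0$. By the theorem of Nagel, Stein and Wainger on lacunary directions \cite{NSW}, the maximal operator $\mathcal M$ over segments parallel to the extreme rays is bounded on $L^2(\RR^3)$. Every $y\in\Gamma$ is a sum of three vectors lying on extreme rays. If $F\in H^2(T_\Gamma)$ has the boundary function $f$, then $F(\cdot+iy)$ is obtained from $f$ by three averages of the form (\ref{EQPOISSON}), so that
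$$\sup_{y\in\Gamma}|F(x+iy)|\le\mathcal M^3f(x)\quad\text{for almost every }x.$$
As $\mathcal B$ is dense in $H^2(T_\Gamma)$, unrestricted limits exist almost everywhere. Multiplication by a window extends this to bounded functions. We do not attempt to classify the cones for which (\ref{EQH}) fails.
\end{remark}

\end{document}
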